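\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\textup{C}}
\newcommand{\N}{\textup{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\GK}{\Gamma_{\textup{GK}}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\cut}{\textsf{cut}}
\newcommand{\fourgraph}[1]{%
\begin{tikzpicture}[baseline=(current bounding box.center)]
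\coordinate[label=left:{$2\,$}] (v2) at (0,0.6);
\coordinate[label=right:{$\,3$}] (v3) at (0.6,0.6);
\coordinate[label=left:{$5\,$}] (v5) at (0,0);
\coordinate[label=right:{$\,7$}] (v7) at (0.6,0);
\foreach \i in {2,3,5,7}{\fill (v\i) circle (0.07cm);}
\foreach \i/\j in {#1}{\draw (v\i)--(v\j);}
\end{tikzpicture}}

\title[Gruenberg-Kegel graphs of solvable cut groups]{The classification of the Gruenberg-Kegel graphs\\ of finite solvable cut groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gruenberg-Kegel graphs of all finite solvable \cut{} groups, by showing that the last two undecided graphs do not occur. This gives a full answer to a question of B\"achle, Kiefer, Maheshwary and del R\'io. More precisely, a solvable \cut{} group of order divisible by $35$ has an element of order $35$, and if it has no element of order $10$ then it is the direct product of the Frobenius group $C_5^2\rtimes Q_8$ and a group of odd order.
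\end{abstract}

\maketitle

Let $G$ be a finite group. Its \emph{Gruenberg-Kegel graph}, or \emph{GK-graph}, is the graph $\GK(G)$ on the prime divisors of $|G|$ in which two distinct primes $p$ and $q$ are adjacent when $pq$ is the order of an element of $G$. One calls $G$ a \cut{} group when $\mathbb{Z}G$ has only trivial central units. By \cite{RS}, this amounts to asking that, for each $g\in G$, every generator of $\GEN{g}$ be conjugate to $g$ or to $g^{-1}$. Rational groups are the basic examples.

Only the primes $2$, $3$, $5$ and $7$ can divide the order of a solvable \cut{} group \cite[Theorem~1.2]{Bachle}, so these groups have finitely many GK-graphs. B\"achle, Kiefer, Maheshwary and del R\'io \cite{BKMdR} set out to list them. They found all those with at most three vertices, and they realized the following three graphs with four vertices:
\begin{center}
(p) \fourgraph{2/3,2/7,3/5,5/7}\qquad
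(q) \fourgraph{2/3,2/5,2/7,3/5,5/7}\qquad
(r) \fourgraph{2/3,2/5,2/7,3/5,3/7,5/7}
\end{center}
If $\MM$ denotes the Frobenius group $C_5^2\rtimes Q_8$, which is rational, then (p) is the graph of the \cut{} group $\MM\times(C_7\rtimes C_3)$. A further direct factor $C_2$ or $\Sigma_3$ produces (q) or (r), respectively. Four more graphs were neither realized nor excluded.

\begin{question}[{\cite[Question~E]{BKMdR}}]\label{QuestionE}
Is any of the graphs below the GK-graph of a solvable \cut{} group?
\begin{center}
\textup{(s)} \fourgraph{2/3,2/7,3/5,3/7}\quad
\textup{(t)} \fourgraph{2/3,2/5,2/7,3/5}\quad
\textup{(u)} \fourgraph{2/3,2/7,3/5,3/7,5/7}\quad
\textup{(v)} \fourgraph{2/3,2/5,2/7,3/5,3/7}
\end{center}
\end{question}

Deb\'on, Garc\'ia-Lucas and del R\'io, who had settled the corresponding problem for rational groups \cite{DGRrational}, ruled out (s) and (t) in \cite{DGR}. The graphs (u) and (v) are left open there, and are recorded as an open problem in \cite{CDPRV}. We show that they do not occur either, which finishes the classification.

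\begin{maintheorem}\label{Main}
The GK-graphs of solvable \cut{} groups having more than three vertices are exactly \textup{(p)}, \textup{(q)} and \textup{(r)}. Hence the GK-graphs of the non-trivial finite solvable \cut{} groups are the following $18$ graphs:
\begin{enumerate}
\item the single vertex $2$ and the single vertex $3$;
\item the two graphs on $\{2,3\}$, the two graphs on $\{2,5\}$ and the edgeless graph on $\{3,7\}$;
\item the eight graphs on $\{2,3,5\}$ or $\{2,3,7\}$ which contain the edge $2-3$;
\item the graphs \textup{(p)}, \textup{(q)} and \textup{(r)}.
\end{enumerate}
\end{maintheorem}

The first three items are \cite[Theorem~A]{BKMdR}. The last one rests on two theorems. The first disposes of (v), and at the same time gives a new proof for (s) and (t).

\begin{maintheorem}\label{Order35}
Every finite solvable \cut{} group of order divisible by $35$ has an element of order $35$.
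\end{maintheorem}

Solvability cannot be dropped, since the symmetric group $\Sigma_{10}$ is rational and has GK-graph (v). The second theorem disposes of (u), and also identifies all the groups with graph (p).

\begin{maintheorem}\label{Order10}
For a finite solvable \cut{} group $G$ of order divisible by $35$, the following are equivalent:
\begin{enumerate}
\item $G$ has no element of order $10$;
\item $G\cong \MM\times F$, where $F$ is a \cut{} group of odd order;
\item $\GK(G)$ is the graph \textup{(p)}.
\end{enumerate}
\end{maintheorem}

The product $\MM\times F$ is \cut{} whenever $F$ is, and the \cut{} groups of odd order are described in \cite{CD}.

To deduce Theorem~\ref{Main}, let $G$ be a solvable \cut{} group whose graph has more than three vertices, so that these are $2$, $3$, $5$ and $7$. By Theorem~\ref{Order35}, $5-7$ is an edge, and this forces the other three edges of (p) (Lemma~\ref{Edges}). Only $2-5$ and $3-7$ remain to be decided. By Theorem~\ref{Order10}, if the former is missing then so is the latter. Thus $\GK(G)$ is (p), (q) or (r).

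As in \cite{BKMdR,DGR}, the proof of Theorem~\ref{Order35} starts from a minimal counterexample $V\rtimes S$, where every vector of $V$ is sent to its double by some element of $S$. The main new step is to play this property against the theorem of Dolfi and Vdovin that a coprime solvable linear group has a base of size two. From such bases we build vectors which show that the scalar $2$ itself belongs to $S$, and this is incompatible with $S$ being \cut. In this way we avoid having to determine the structure of $S$.

Section~\ref{SectionNotation} fixes the notation. Section~\ref{SectionTechnical} contains the results on linear groups, and Section~\ref{SectionTechnicalCut} some elementary lemmas on \cut{} groups. Theorem~\ref{Order35} is proved in Section~\ref{Section-v} and Theorem~\ref{Order10} in Section~\ref{Section-u}.

\section{Notation}\label{SectionNotation}

Groups are finite, vector spaces have finite dimension, and groups act on the right. We write $|g|$ for the order of an element $g$, and $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$. The symbols $Z(G)$, $G'$, $\gamma_i(G)$, $O_p(G)$, $O_{p'}(G)$, $\C_G(\cdot)$ and $\N_G(\cdot)$ have their usual meaning. The cyclic group of order $n$, the quaternion group of order $8$ and the symmetric group of degree $n$ are $C_n$, $Q_8$ and $\Sigma_n$. The restriction of a module $V$ to a subgroup $H$ is $V_H$.

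An element $g$ is \emph{real} in $G$ if it is conjugate to $g^{-1}$, and \emph{rational} in $G$ if it is conjugate to all the generators of $\GEN{g}$. If $g$ is real and $|g|>2$, then $[\N_G(\GEN g):\C_G(g)]$ is even. Therefore, for $g\in G$,
\begin{equation}\label{NotReal}
\text{if $|g|>2$ and $g$ centralizes a Sylow $2$-subgroup of $G$, then $g$ is not real in $G$.}
\end{equation}
Quotients of \cut{} groups are \cut, and the GK-graph of a quotient of $G$ is contained in $\GK(G)$.

A group $A$ acts \emph{fixed-point-freely} on a group $N$ if $\C_N(a)=1$ for all $a\in A\setminus\{1\}$. We use freely the following textbook facts (see \cite[Chapters~3, 4 and~6]{IsaacsFGT}).
\begin{itemize}
\item If $G$ is solvable and $O_{p'}(G)=1$, then $O_p(G)$ contains its centralizer.
\item Let $A$ act on a solvable group $N$ of order coprime to $|A|$. Then $N=[N,A]\C_N(A)$ and $[N,A,A]=[N,A]$, and the product is direct if $N$ is abelian. There are $A$-invariant Sylow subgroups of $N$ for all primes, and fixed points in $A$-invariant quotients lift to fixed points. If $A\cong C_2\times C_2$, then $N$ is generated by the subgroups $\C_N(a)$ with $a\neq 1$.
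\item A $p$-group acting fixed-point-freely on a non-trivial group is cyclic or generalized quaternion.
\item An automorphism of order $2$ of a group $N$ inverts some non-trivial element. If it is fixed-point-free, then it inverts every element and $N$ is abelian.
\end{itemize}

\section{Technical results}\label{SectionTechnical}

The groups in this section need not be \cut. We first quote two results from the literature.

\begin{theorem}[{Dolfi \cite[Theorem~1.1]{Dolfi}, Vdovin \cite[Theorem~1.1]{Vdovin}}]\label{Base}
Let $V$ be a vector space over a finite field of characteristic $p$ and let $H\le \GL(V)$ be a solvable $p'$-group. Then there are $v_1,v_2\in V$ with $\C_H(v_1)\cap \C_H(v_2)=1$.
\end{theorem}

\begin{lemma}[{\cite[Theorem~15.16]{IsaacsCT}}]\label{Frobenius}
Let $PQ$ be a Frobenius group with kernel $P$ and complement $Q$, and let $M$ be a $PQ$-module over a field whose characteristic does not divide $|P|$. If $\C_M(P)=0$, then $M$ has a basis which is permuted by $Q$ in orbits of size $|Q|$.
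\end{lemma}

The next lemma is a weak form of a theorem of Seress \cite{Seress}.

\begin{lemma}\label{Colouring}
Let $H$ be a solvable $5'$-group acting on a finite set $\Omega$. There is a map $c:\Omega\to\{1,\dots,25\}$ such that every element of $H$ preserving $c$ fixes $\Omega$ pointwise.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{Base} to the group induced by $H$ on the space of functions $\Omega\to\F_5$. The two resulting functions define a map $\Omega\to\F_5^2$ with the required property.
\end{proof}

The following lemma belongs to the Hall-Higman-Shult circle of results (see \cite{Flavell} for the general theory). We include a proof of the special case that we need.

\begin{lemma}\label{HallHigman}
Let $X=R\rtimes A$ be a solvable group with $|A|=q\in\{5,7\}$ and $q\nmid |R|$. Let $p$ be a prime not dividing $|X|$ and let $V$ be a faithful $\F_pX$-module with $\C_V(A)=0$.
\begin{enumerate}
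\item\label{HH1} Suppose that $V$ is irreducible and that $R=[R,A]$ is a non-trivial group of prime power order. Then $q=5$, $R$ is extra-special of order $32$, and $A$ acts irreducibly on $R/Z(R)$.
\item\label{HH2} In general, $[R,A]$ is a $2$-group, and it is trivial if $q=7$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{HH1} The absolutely irreducible constituents of $V$ are Galois conjugate, so they are faithful. As $p\nmid|X|$, the Brauer character of one of them is an ordinary irreducible character $\chi$. It is afforded by a faithful irreducible $\mathbb{C}X$-module $M$ with $\C_M(A)=0$. Put $d=\dim M$.

Let $B\trianglelefteq X$. If $A$ moved a homogeneous component of $M_B$, then the sum of the $A$-orbit of a non-zero vector in that component would be a non-zero fixed vector (compare \cite[Lemma~2.6]{DGR}). So $A$ and all its conjugates stabilize every component. These conjugates generate $X$, and hence $M_B$ is homogeneous. It follows that the abelian normal subgroups of $X$ act by scalars, so they are cyclic and central. It also follows that $M_R$ is irreducible, because $[X:R]$ is prime \cite[Corollary~6.19]{IsaacsCT}.

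Since $[R,A]\ne1$, the group $R$ is not abelian. If its class $n$ were at least $3$, then $\gamma_{n-1}(R)$ would be abelian, normal in $X$ and not central. So $R$ has class $2$. Put $Z=Z(R)$, a cyclic group centralized by $A$. From $R=[R,A]$ we get $\C_{R/R'}(A)=1$. Hence $Z=R'$, and $A$ acts fixed-point-freely on $R/Z$.

Each $x\in R\setminus Z$ is conjugate to $xz$ for some $z\in Z\setminus\{1\}$, so $\chi(x)=0$. Thus $d^2=[R:Z]$. As $R$ spans $\End_{\mathbb{C}}(M)$, this space is the direct sum of the $d^2$ lines spanned by the cosets of $Z$. Conjugation by $A$ fixes the line of scalars pointwise and permutes the other lines in orbits of size $q$. So $d^2\equiv 1 \bmod q$, and the centralizer of $A$ in $\End_{\mathbb{C}}(M)$ has dimension $1+(d^2-1)/q$. If $m_1,\dots,m_{q-1}$ are the multiplicities in $M_A$ of the non-trivial linear characters of $A$, then $\sum m_i=d$ and
\[1+\frac{d^2-1}{q}=\sum_{i=1}^{q-1}m_i^2\ge \frac{d^2}{q-1}.\]
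This gives $d\le q-1$. As $d>1$ and $d\equiv\pm1 \bmod q$, we have $d=q-1$. But $d^2$ is a prime power, so $q=5$ and $[R:Z]=16$. Every $A$-invariant subgroup of $R/Z$ has order congruent to $1$ modulo $5$. Hence $R/Z$ is irreducible under $A$, and in particular elementary abelian. Then the cyclic group $Z=R'$ has exponent $2$, and $R$ is extra-special of order $32$.

\eqref{HH2} For each prime $r$ choose an $A$-invariant Sylow $r$-subgroup $R_r$ of $R$. Suppose that $T=[R_r,A]\neq 1$. Then $T$ acts non-trivially on some irreducible submodule of $V_{TA}$. Applying \eqref{HH1} to the group induced by $TA$ on that submodule, we get $q=5$ and $r=2$. So $A$ centralizes $R$ if $q=7$. If $q=5$, then $[R:\C_R(A)]$ is a power of $2$, whence $R=\C_R(A)R_2$ and $[R,A]=[R_2,A]\le R_2$.
\end{proof}

In the exceptional case $q=5$ of Lemma~\ref{HallHigman}, we can find a vector fixed by no non-trivial element of odd order. The last step of the proof is the usual colouring argument for imprimitive linear groups, as in \cite{Seress,Dolfi}.

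\begin{proposition}\label{Orbit}
Let $V$ be a non-zero vector space over $\F_7$ and let $N\rtimes A$ be a solvable subgroup of $\GL(V)$, with $|A|=5$ and $|N|$ coprime to $35$. If $\C_V(A)=\C_V([N,A])=0$, then there is $v\in V$ such that $\C_N(v)$ is a $2$-group.
\end{proposition}

\begin{proof}
Put $E=[N,A]$. Then $E=[E,A]$ is a $2$-group by Lemma~\ref{HallHigman}\eqref{HH2}, and $EA$ is normal in $NA$. So $N$ permutes the set $\Omega$ of homogeneous components of $V_{EA}$.

Fix $W\in\Omega$. Since $N=E\C_N(A)$, the stabilizer of $W$ in $N$ has the form $ED$ with $D\le \C_N(A)$. We use bars for images in $\GL(W)$. As $\C_V(E)=0$, we have $\overline E\neq 1$. Moreover $\overline{EA}$ is faithful on each irreducible submodule of $W_{EA}$. By Lemma~\ref{HallHigman}\eqref{HH1}, $\overline E$ is extra-special of order $32$ and $A$ is irreducible on $\overline E/Z(\overline E)$. The involution of $Z(\overline E)$ is central in $\overline{EA}$, so it acts on $W$ as $-1$.

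\medskip
\textbf{Claim 1}. $\overline D$ centralizes $\overline E$.

The automorphisms of $\overline E/Z(\overline E)$ commuting with $A$ form a group $\F_{16}^\times$ of order $15$, which is transitive on the non-trivial cosets. The subgroup induced by $D\times A$ is not transitive, because an extra-special group of order $32$ has non-central elements of both orders $2$ and $4$. So this subgroup has order $5$, and the $5'$-group $D$ acts trivially on $\overline E/Z(\overline E)$. Thus $[\overline E,\overline D,\overline A]=1=[\overline D,\overline A,\overline E]$. The Three Subgroups Lemma gives $[\overline E,\overline D]=[\overline A,\overline E,\overline D]=1$.

\medskip
\textbf{Claim 2}. There are non-zero vectors $w_1,\dots,w_{25}\in W$, in distinct $N$-orbits, such that each $\C_N(w_i)$ induces a $2$-group on $W$.

Let $B\le\GL(W)$ be generated by $\overline D$ and the scalars $\F_7^\times$. The quotient of $\F_7\overline E$ in which the central involution becomes $-1$ is a semisimple algebra of dimension $16$. Its centre is $\F_7$, as the sums of the non-central classes vanish in it. So it is the matrix algebra $M_4(\F_7)$, and $W$ is a module over it. By Claim~1, $B$ commutes with its matrix units. Hence $W_B\cong M^4$ for some faithful $\F_7B$-module $M$.

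The group $B$ has at least $400$ regular orbits on $M^4$. Indeed, if $\dim M=1$, then $B=\F_7^\times$ has exactly $(7^4-1)/6=400$ of them. If $\dim M\geq 2$, use Theorem~\ref{Base} to choose $m_1,m_2\in M$ with $\C_B(m_1)\cap\C_B(m_2)=1$. Then the vectors $(m_1,m_2,x,y)$, with $x,y\in M$, represent $|M|^2\geq 7^4$ distinct regular orbits.

Now $B$ is normal of index $16$ in $\overline EB$, so each $\overline EB$-orbit is a union of at most $16$ orbits of $B$. We can therefore choose $400/16=25$ vectors $w_i$, in distinct $\overline EB$-orbits, with $\C_B(w_i)=1$. They are non-zero, and each $\C_{\overline EB}(w_i)$ is a $2$-group. An element of $N$ taking some $w_i$ to some $w_j$ stabilizes $W$, and so acts on $W$ as an element of $\overline EB$. This proves Claim~2.

\medskip
Choose such vectors in one component from each $N$-orbit on $\Omega$, and let $\mathcal O_i$ be the union of the $N$-orbits of the chosen vectors with index $i$. The sets $\mathcal O_1,\dots,\mathcal O_{25}$ are $N$-invariant and pairwise disjoint, and each of them meets every $W\in\Omega$. Moreover, $\C_N(w)$ induces a $2$-group on $W$ whenever $w\in W\cap\mathcal O_i$.

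Let $c$ be the map given by Lemma~\ref{Colouring} for the action of $N$ on $\Omega$. Pick $v_W\in W\cap \mathcal O_{c(W)}$ for each $W\in\Omega$, and put $v=\sum_W v_W$. If $g\in\C_N(v)$, then $v_Wg=v_{Wg}$, and hence $c(Wg)=c(W)$, for all $W$. So $g$ stabilizes every $W$ and fixes every $v_W$. Then $g$ acts as a $2$-element on every $W$, and therefore $g$ is a $2$-element.
\end{proof}

\section{Technical results for \cut{} groups}\label{SectionTechnicalCut}

The statements in this section are elementary, and most of them appear in some form in \cite{BKMdR}. We give the short proofs for completeness.

\begin{lemma}\label{Cut}
Let $G$ be a \cut{} group and let $x,y\in G$.
\begin{enumerate}
\item\label{Squares} If $m$ is coprime to $|x|$, then $x$ is conjugate to $x^{m^2}$. If $|x|\in\{5,7\}$, then $x$ is conjugate to $x^2$.
\item\label{Commuting} Suppose that $x$ and $y$ commute and have coprime orders. Then at least one of them is real in $G$. If some element of $G$ inverts both, then $y$ is real in $\C_G(x)$.
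\item\label{Centre} Let $\{m,n\}=\{3,4\}$. If $C_m$ is a quotient of $G$, then $Z(G)$ has no element of order $n$.
\item\label{Sylow} An abelian Sylow subgroup of $G$ of odd order is elementary abelian. A cyclic or generalized quaternion Sylow $2$-subgroup of $G$ has exponent dividing $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note first that the real elements of a \cut{} group are rational.

\eqref{Squares} If $x^m$ is conjugate to $x^{\varepsilon}$ with $\varepsilon=\pm1$, then $x^{m^2}$ is conjugate to $x^{m\varepsilon}$ and hence to $x$. For $|x|=7$ take $m=3$. For $|x|=5$, the choice $m=2$ shows that $x$ is real, hence rational.

\eqref{Commuting} The generator $xy^{-1}$ of $\GEN{xy}$ is conjugate to $xy$ or to $x^{-1}y^{-1}$. In the first case the conjugating element centralizes $x$ and inverts $y$, and in the second it inverts $x$. If $xy$ is real, then the first case holds.

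\eqref{Centre} Take an element of prime power order mapping to a generator of $C_m$. It is not real, and neither is a central element of order $n$. Now apply \eqref{Commuting}.

\eqref{Sylow} If $|x|=p^2$ for an odd prime $p$, then $x$ is conjugate to $x^{(1+p)^2}$. So $p$ divides $[\N_G(\GEN x):\C_G(x)]$, and the Sylow $p$-subgroups are not abelian. If $|x|=8$, then $x^g=x^{\pm 3}$ for some $g$, which may be taken to be a $2$-element. Then $\GEN{x,g}$ is a $2$-group which is neither cyclic nor generalized quaternion.
\end{proof}

\begin{lemma}\label{CyclicSylow}
Let $G$ be a solvable \cut{} group with a non-trivial cyclic Sylow $q$-subgroup $A$, where $q\in\{5,7\}$, and let $N=O_{q'}(G)$. Then $|A|=q$, and $NA/N$ is normal in $G/N$ and equal to its own centralizer. The group $G/NA$ is cyclic, of order $4$ if $q=5$ and of order $3$ or $6$ if $q=7$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Cut}\eqref{Sylow}, $|A|=q$. As $O_q(G/N)$ contains its centralizer, it equals $NA/N$, and $G/NA$ embeds in $\Aut(C_q)$. The image contains the squaring map, by Lemma~\ref{Cut}\eqref{Squares}.
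\end{proof}

\begin{lemma}\label{Edges}
Let $G$ be a \cut{} group with an element of order $35$. Then $G$ has an element $a$ of order $5$, a $2$-element $b$ inducing an automorphism of order $4$ on $\GEN a$, and a non-trivial $3$-element $t$ commuting with $a$ and $b$. Moreover, $\GK(G)$ contains \textup{(p)}.
\end{lemma}

\begin{proof}
Let $a$ and $y$ be commuting elements of orders $5$ and $7$. There is $g\in G$ with $(ay)^g=(ay)^{\pm2}$. It acts with order $4$ on $\GEN a$, and with order $3$ or $6$ on $\GEN y$. Let $b$ be the $2$-part of $g$ and $t$ its $3$-part. These have the stated properties, and $b^2$ centralizes $y$. The elements $bt$, $b^2y$, $at$ and $ay$ provide the four edges of (p).
\end{proof}

\section{Graph (v)}\label{Section-v}

This section is devoted to Theorem~\ref{Order35}. Suppose that it fails, and let $G$ be a counterexample of least order. Then no proper quotient of $G$ has order divisible by $35$.

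Let $V$ be a minimal normal subgroup of $G$. By the last remark, $V$ is an elementary abelian Sylow $p$-subgroup of $G$ for some $p\in\{5,7\}$. Define $q$ by $\{p,q\}=\{5,7\}$, and write $G=V\rtimes S$, where $S$ is a solvable \cut{} $p'$-group. The normal subgroup $\C_S(V)$ of $G$ has order coprime to $35$, so it is trivial. From now on we write $V$ additively and regard $S$ as an irreducible subgroup of $\GL(V)$.

A Sylow $q$-subgroup $A$ of $S$ acts fixed-point-freely on $V$, so it is cyclic. Hence Lemma~\ref{CyclicSylow} applies to $S$. We put
\[A=\GEN a,\qquad N=O_{q'}(S),\]
so that $|a|=q$ and $NA\trianglelefteq S$. If $p=7$, then $[S:N]=20$, and so $N$ contains all the $3$-elements of $S$. Let $\zeta\in\GL(V)$ be multiplication by $2$. Its order is $3$ if $p=7$, and $4$ if $p=5$.

\begin{fact}\label{Scalar}
$\zeta\notin S$. However, for each $v\in V$ there is $g\in S$ with $vg=2v$, and $g$ can be chosen to be a $3$-element if $p=7$ and a $2$-element if $p=5$.
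\end{fact}

\begin{proof}
By Lemma~\ref{CyclicSylow}, $S$ maps onto $C_4$ if $p=7$, and onto $C_3$ if $p=5$. So $\zeta\notin S$ by Lemma~\ref{Cut}\eqref{Centre}. The existence of $g$ follows from Lemma~\ref{Cut}\eqref{Squares} applied to $G$, and we may replace $g$ by its $3$-part or its $2$-part, respectively.
\end{proof}

\begin{fact}\label{ANormal}
$A$ is normal in $S$ and $\C_S(A)=N\times A$.
\end{fact}

\begin{proof}
By Lemma~\ref{CyclicSylow}, it is enough to prove that $E=[N,A]$ is trivial. Suppose that it is not. By Lemma~\ref{HallHigman}\eqref{HH2}, $q=5$, $p=7$ and $E$ is a $2$-group. The group $EA$ is generated by the Sylow $5$-subgroups of $NA$, so it is normal in $S$, and so is $E=O_2(EA)$. As $V$ is faithful and irreducible, $\C_V(E)=0$.

The group $N_1=N\GEN\zeta$ has order coprime to $35$, and $[N_1,A]=E$. So Proposition~\ref{Orbit} yields $v\in V$ such that $\C_{N_1}(v)$ is a $2$-group. Let $g\in S$ be a $3$-element with $vg=2v$. Then $g\in N$, and $g\zeta^{-1}$ is a $3$-element of $\C_{N_1}(v)$. Thus $\zeta=g\in S$, against Fact~\ref{Scalar}.
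\end{proof}

Since $\C_V(a)=0$, we have $1+a+\dots+a^{q-1}=0$ in $\End_{\F_p}(V)$. In both cases $p$ is a primitive root modulo $q$, so
\[K=\F_p[a]\]
is a field with $p^{q-1}$ elements. We view $V$ as a vector space over $K$, writing scalars on the left. By Fact~\ref{ANormal}, $S$ acts semilinearly and $N\times A$ acts linearly. Let $k$ be the subfield of $K$ with $p^2$ elements. Then $[K:k]=2$ if $p=7$, and $[K:k]=3$ if $p=5$.

\begin{fact}\label{Descent}
There is an $N$-invariant $k$-subspace $W$ of $V$ such that $V=K\otimes_k W$.
\end{fact}

\begin{proof}
Let $x\in N$. Its order is coprime to $pq$, so there is an integer $m$, coprime to $|ax|$, with $m\equiv 1\bmod q$ and $m\equiv p\bmod |x|$. By Lemma~\ref{Cut}\eqref{Squares}, some element of $S$ conjugates $ax$ to $(ax)^{m^2}=ax^{p^2}$. This element centralizes $a$, so it lies in $N\times A$. Hence $x$ and $x^{p^2}$ are conjugate in $N$.

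Consequently, if $\tau$ is the trace function of an absolutely irreducible representation of $N$ in characteristic $p$, then $\tau(x)^{p^2}=\tau(x^{p^2})=\tau(x)$ for all $x\in N$. So $\tau$ takes values in $k$, and the representation can be realized over $k$ by \cite[Theorem~9.14]{IsaacsCT}. Thus $k$ is a splitting field for $N$. As $p\nmid|N|$, every $KN$-module is obtained from a $kN$-module by extending scalars.
\end{proof}

The solvable $p'$-group $N\GEN\zeta$ acts faithfully on $W$. By Theorem~\ref{Base}, there are $w_1,w_2\in W$ such that no non-trivial element of $N\GEN\zeta$ fixes both. Choose $\mu\in K\setminus k$. If $p=5$ we take $\mu$ of multiplicative order $9$, which is possible because $9$ divides $5^6-1$ but not $5^2-1$. Put
\[v=w_1+\mu w_2.\]

\begin{fact}\label{NotInN}
No element $g\in N$ satisfies $vg=2v$. In particular, $v\ne0$ and $p=5$.
\end{fact}

\begin{proof}
The sum $W+\mu W$ is direct, so such an element would satisfy $w_1g=2w_1$ and $w_2g=2w_2$. Then $g\zeta^{-1}=1$, against Fact~\ref{Scalar}. If $p=7$, then Fact~\ref{Scalar} provides a $3$-element $g\in S$ with $vg=2v$, and it lies in $N$. So $p=5$.
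\end{proof}

By Fact~\ref{Scalar}, there are $2$-elements $g,h\in S$ with
\[vg=2v\qquad\text{and}\qquad (\mu v)h=2\mu v.\]
Neither lies in $N$, by Fact~\ref{NotInN} and because $N$ is $K$-linear. As the $2$-elements of $\C_S(a)$ lie in $N$, both $g$ and $h$ conjugate $a$ to $a^{-1}=a^{125}$. So they induce on $K$ the automorphism $\lambda\mapsto\lambda^{125}$, which inverts $\mu$. Then $2\mu v=(\mu v)h=\mu^{-1}(vh)$, that is, $vh=2\mu^2v$. Hence
\[g^{-1}h\in N\times A\qquad\text{and}\qquad vg^{-1}h=\mu^2v.\]
The element $x=(g^{-1}h)^{14}$ belongs to $N$ and satisfies $vx=\mu^{28}v=\mu v$. In other words,
\[w_1x+\mu(w_2x)=\mu w_1+\mu^2w_2.\]
Since $1,\mu,\mu^2$ is a basis of $K$ over $k$, we have $V=W\oplus\mu W\oplus\mu^2W$. Comparing components gives $w_1x=0$ and $w_2=0$. Thus $v=0$, which contradicts Fact~\ref{NotInN}. Theorem~\ref{Order35} is proved.

\section{Graph (u)}\label{Section-u}

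Here we prove Theorem~\ref{Order10}. Let $G$ be a solvable \cut{} group of order divisible by $35$. By Theorem~\ref{Order35} and Lemma~\ref{Edges}, $\GK(G)$ contains (p), and by \cite[Theorem~1.2]{Bachle} it has no other vertices.

It is clear that (3) implies (1). Suppose that (2) holds. A group of odd order has no non-trivial real elements, so parts \eqref{Squares} and \eqref{Commuting} of Lemma~\ref{Cut} show that $F$ has no elements of order $5$ or $21$. Then $\MM\times F$ has no elements of order $10$ or $21$, and (3) follows.

It remains to prove that (1) implies (2), so we assume from now on that $G$ has no element of order $10$. Fix $a$, $b$ and $t$ as in Lemma~\ref{Edges}. As $\C_G(a)$ has odd order, $|b|=4$ and $\GEN b$ is a Sylow $2$-subgroup of $\N_G(\GEN a)$. Let $Q$ be a Sylow $2$-subgroup of $G$ containing $b$, and put
\[z=b^2,\qquad L=O_{5'}(G),\qquad O=O_{2'}(G),\qquad F=\C_O(z).\]

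\begin{fact}\label{NotCyclic}
The Sylow $5$-subgroups of $G$ are not cyclic.
\end{fact}

\begin{proof}
Otherwise, by Lemma~\ref{CyclicSylow}, $\GEN a$ is a Sylow $5$-subgroup and $G/L\GEN a\cong C_4$. This quotient is generated by the image of $b$, since $b^2$ does not centralize $aL$. So $b$ is not real, and hence $t$ is real, by Lemma~\ref{Cut}\eqref{Commuting}. As $\GEN a$ is a Sylow subgroup of $\C_G(t)$, the Frattini argument gives
\[\N_G(\GEN t)=\C_G(t)\bigl(\N_G(\GEN t)\cap\N_G(\GEN a)\bigr).\]
Therefore $t$ is real in $\N_G(\GEN a)$. This contradicts \eqref{NotReal}, because $t$ centralizes $\GEN b$.
\end{proof}

\begin{fact}\label{Quaternion}
$L\le O$ and $Q\cong Q_8$. Moreover, $QO$ is a normal subgroup of $G$ of index $1$ or $3$ which contains $\C_G(b)$.
\end{fact}

\begin{proof}
A Sylow $5$-subgroup of $G$ normalizes some Sylow $2$-subgroup of $L$, and acts fixed-point-freely on it. By Fact~\ref{NotCyclic}, this $2$-subgroup is trivial, so $L\le O$. Hence $Q$ acts fixed-point-freely on $O_5(G/L)\ne1$. By Lemma~\ref{Cut}\eqref{Sylow}, either $Q=\GEN b$ or $Q\cong Q_8$. In the first case neither $b$ nor $t$ would be real, by \eqref{NotReal}, against Lemma~\ref{Cut}\eqref{Commuting}. So $Q\cong Q_8$.

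The group $O_2(G/O)$ contains its centralizer. If it were a proper subgroup of $QO/O$, then it would be cyclic, its automorphism group would be a $2$-group, and $G/O$ would be a $2$-group different from $O_2(G/O)$. This is absurd. So $QO\trianglelefteq G$, and $G/QO$ embeds as a subgroup of odd order in $\Out(Q_8)\cong\Sigma_3$. An element outside $QO$ permutes cyclically the three subgroups of order $4$ of $QO/O$, and hence does not centralize $b$.
\end{proof}

The argument for the next fact is essentially that of \cite[Lemma~3.2]{DGR}.

\begin{fact}\label{QF}
$Q$ centralizes $F$.
\end{fact}

\begin{proof}
The group $Q/\GEN z\cong C_2\times C_2$ acts on $F$, so $F$ is generated by the subgroups $\C_F(x)$ with $x\in Q$ of order $4$. Suppose that $Q$ does not centralize one of them, say $\C_F(x)$, and take $w\in Q\setminus\GEN x$. Then $w$ induces an automorphism of order $2$ on $\C_F(x)$, so it inverts some $c\in\C_F(x)\setminus\{1\}$. It also inverts $x$. By Lemma~\ref{Cut}\eqref{Commuting}, $c$ is real in $\C_G(x)$. This contradicts \eqref{NotReal}, since $\GEN x$ is a Sylow $2$-subgroup of $\C_G(x)$.
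\end{proof}

Let $P$ be a $Q$-invariant Sylow $5$-subgroup of $O$. By Fact~\ref{Quaternion}, it is a Sylow subgroup of $G$. The action of $Q$ on $P$ is fixed-point-free, so $PQ$ is a Frobenius group, $z$ inverts $P$ and $P$ is abelian. By Lemma~\ref{Cut}\eqref{Sylow}, $P$ is elementary abelian. As $O_5(G/L)$ lies in the abelian group $PL/L$ and contains its own centralizer, we have
\begin{equation}\label{PL}
PL\trianglelefteq G\qquad\text{and}\qquad\C_G(P)\le PL.
\end{equation}

\begin{fact}\label{PNormal}
$P$ is normal in $G$ and $O=P\rtimes F$.
\end{fact}

\begin{proof}
Suppose that $P$ does not centralize $L$. By coprime action, $P$ acts non-trivially on some chief factor $M$ of $G$ within $L$. Lemma~\ref{Frobenius} applies to the non-zero $PQ$-module $[M,P]$. It shows that some element of $M$ is fixed by $z$ and not by $Q$, namely the sum of a $\GEN z$-orbit of basis vectors. As $|L|$ is odd, this element is the image of an element of $\C_L(z)\le F$, against Fact~\ref{QF}. So $[P,L]=1$. By \eqref{PL}, $P\trianglelefteq G$ and $\C_G(P)=P\times L$. In particular, $a\in P$.

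If $z$ does not centralize $L$, then it inverts some $c\in L\setminus\{1\}$. It also inverts $a$, which commutes with $c$. By Lemma~\ref{Cut}\eqref{Commuting}, $c$ is real in the group $\C_G(a)$ of odd order, which is impossible. Thus $L\le F$.

Finally, inversion is central in $\Aut(P)$, so $z$ centralizes $O/PL$. Therefore $O=PL\C_O(z)=PF$, and $P\cap F=\C_P(z)=1$.
\end{proof}

Put $H=\N_G(Q)$, which contains $F$. The Frattini argument gives $G=OH=PH$, and $P\cap H=\C_P(Q)=1$. So $H\cong G/P$ is a \cut{} group with normal Sylow $2$-subgroup $Q$. Moreover, $H\cap QO=Q\times F$ is normal in $H$, of index $1$ or $3$.

\begin{fact}\label{IsM}
$PQ\cong\MM$ and $F$ centralizes $P$.
\end{fact}

\begin{proof}
Regard $P$ as an $\F_5H$-module. Since $z$ acts as $-1$, $P_Q$ is a sum of copies of the faithful absolutely irreducible $\F_5Q$-module of dimension $2$, say $n$ copies. Each of the six elements of order $4$ in $Q$ has an $n$-dimensional eigenspace for the eigenvalue $2$. By Lemma~\ref{Cut}\eqref{Squares}, every non-zero vector of $P$ is sent to its double by an element of $H$, and hence by the $2$-part of that element, which is one of those six. Thus $5^{2n}-1\le 6(5^n-1)$, and so $n=1$. This means that $PQ\cong\MM$. By Fact~\ref{QF} and Schur's Lemma, $F$ acts on $P$ by scalars in $\F_5^\times$. As $|F|$ is odd, it acts trivially.
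\end{proof}

\begin{fact}\label{Index}
$H=Q\times F$.
\end{fact}

\begin{proof}
We use bars for images in $\overline H=H/Q$. This is a \cut{} group of odd order, so all its elements have prime power order, by Lemma~\ref{Cut}\eqref{Commuting}. Let $J=O_{7'}(\overline H)$. A Sylow $3$-subgroup of $\overline H/J$ acts fixed-point-freely on $O_7(\overline H/J)\neq1$, so it is cyclic. By Lemma~\ref{Cut}\eqref{Sylow}, $9$ does not divide $[\overline H:J]$.

As $7\nmid[G:F]$, there is $y\in F$ of order $7$. Then $\C_J(\overline y)=1$, and so $J=[J,\GEN{\overline y}]\le\overline F$. By Lemma~\ref{Cut}\eqref{Squares}, some $h\in H$ conjugates $by$ to $(by)^9=by^2$. This element centralizes $b$, so $\overline h\in\overline F$ by Fact~\ref{Quaternion}. It also induces an automorphism of order $3$ on $\GEN{\overline yJ}$. Hence $3$ divides $[\overline F:J]$, and therefore $[\overline H:\overline F]\neq3$. So $\overline H=\overline F$.
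\end{proof}

By Facts~\ref{QF}, \ref{IsM} and \ref{Index}, $G=PQ\times F\cong\MM\times F$. The group $F$ has odd order, and it is \cut{} because it is a quotient of $G$. This completes the proof of Theorem~\ref{Order10}, and with it that of Theorem~\ref{Main}.

\end{document}
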